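\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\M}{\mathbb M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\sD}{\mathsf D}
\newcommand{\sG}{\mathsf G}
\newcommand{\ve}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\HS}{\mathrm{HS}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\allowdisplaybreaks[1]

\begin{document}

\title[Ergodicity for stochastic perfect plasticity]
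{Ergodicity and viscoplastic limits for the stochastic Prandtl--Reuss equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Unique ergodicity and synchronization by noise are established for the damped
equations of dynamic perfect plasticity with a strictly convex yield set, in any
dimension $d\ge2$, on Lipschitz domains and with mixed boundary conditions. One
Brownian body force that is not divergence free suffices, however small its
amplitude and support, although the unforced system has an infinite-dimensional
family of equilibria. This carries the ergodic theorem of [Bensoussan, Turi;
Appl. Math. Optim., 2008] from an oscillator with one degree of freedom to
elasto-plastic bodies. The viscoplastic approximations are also shown to converge
uniformly in time, together with their invariant measures.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the stochastic Prandtl--Reuss equations
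\begin{equation}\label{eq:PR}
\begin{aligned}
dv&=(\div s+\nabla p-\gamma v)\,dt+B\,dW_t,\\
\partial_ts+N_K(s)&\ni E_Dv,\qquad \partial_tp=\kappa\div v,
\end{aligned}
\end{equation}
on a bounded, connected Lipschitz domain $\cO\subseteq\R^d$, $d\ge2$, and with
their viscoplastic regularization \cite{P66}, in which the inclusion is replaced by
\begin{equation}\label{eq:VP}
\partial_ts+\ve^{-1}(s-\Pi s)=E_Dv .
\end{equation}
The unknowns are the velocity $v$ and the stress $\sigma=s+pI$, split into its
trace-free part $s$ and its mean $p$, which we call the pressure. The matrix
$E_Dv$ is the trace-free symmetric gradient of $v$. The yield set $K$ is a compact,
convex neighbourhood of $0$ in the trace-free symmetric matrices, $N_K$ is its
normal cone and $\Pi$ is the projection onto $K$. The bulk modulus $\kappa$ and
the damping coefficient $\gamma$ are positive, and units are chosen so that the
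density is $1$ and the shear modulus is $1/2$. The body is traction free on a
relatively open set $\Gamma_N\subseteq\partial\cO$ and clamped on
$\Gamma_D=\partial\cO\setminus\Gamma_N$, in the usual relaxed sense which allows
plastic slip. Either set may be empty. Finally, $W$ is a cylindrical Wiener process
and $B$ is a Hilbert--Schmidt operator with values in $L^2(\cO;\R^d)$.

Let $K$ be strictly convex, as it is for the criteria of von Mises and Hill. Our
first result is that \eqref{eq:PR} has exactly one invariant probability measure,
and that all solutions driven by the same noise approach a single stationary
solution. The condition on the noise, (N) in Section \ref{sec:erg}, involves only
one element $b$ of the range of $B$, so that $B$ may have rank one. It holds for
every $b\in H^1$ with $\div b\not\equiv0$. It also holds for every real-analytic
$b$ other than a rigid displacement tangent to $\Gamma_D$. Our second result is
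that, as $\ve\to0$, the viscoplastic solutions converge uniformly on the whole time
axis and their invariant measures converge to that of \eqref{eq:PR}.

The stationary response of elasto-plastic structures to random loads has been
studied in engineering since the 1960s \cite{KS66}. Its mathematical theory begins
with Bensoussan and Turi \cite{BT06,BT08}, who proved unique ergodicity for the
oscillator
\begin{equation}\label{eq:osc}
dy=-(z+\gamma y)\,dt+dW_t,\qquad \dot z+N_{[-1,1]}(z)\ni y,
\end{equation}
a model for a structure dominated by its first mode of vibration. Filtered noise
was treated in \cite{BM}, and the growth of the plastic deformation in
\cite{BMY12}. Mertz, Nersesyan and Rissel \cite{MNR} obtained exponential mixing
for \eqref{eq:osc} with general drifts and noises; see also \cite{GIW}. These
results are for one degree of freedom and use finite-dimensional tools, such as
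degenerate Dirichlet problems and lower bounds on transition densities. To the best
of our knowledge, both existence and uniqueness of an invariant measure have
remained open for the continuum equations.

Two difficulties separate \eqref{eq:PR} from \eqref{eq:osc}. The system is
hyperbolic, so its energy estimate gives no compactness. More importantly, a body
can carry residual stresses. Every small, compactly supported stress with
$\div\sigma=0$ is an equilibrium of the unforced system, and no body force alters
it as long as the motion is elastic. It can be removed only where the material
yields. Plastic flow, however, may localize on surfaces, and the yield condition
limits the shear stress that is transmitted to the rest of the body. One therefore
has to show that a single load is able to make the entire body yield.

We use that the yield condition does not limit the pressure. Under a load of size
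$\lambda\gg1$ the body behaves to leading order like an acoustic medium, as in the
hydrodynamic approximation familiar from shock physics. A suitable time profile
of the load isolates one acoustic mode, whose shear rate is analytic and nonzero
almost everywhere. The main step, Proposition \ref{prop:align}, shows that $s$ is
then forced to the point of $\partial K$ selected by this shear rate, uniformly
over bounded sets of initial data. This is a statement about a term of relative
order $1/\lambda$, and it does not follow from the acoustic limit itself. We obtain
it from a local energy estimate around a corrected acoustic wave, which avoids the
singularities at the boundary. The correction is related to the local pressure
decomposition of Wolf \cite{W07}.

Compactness is replaced by three properties: contractivity of the flow, recurrence
of bounded sets, and a lower bound for a transition probability that is uniform on
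such sets. This is the lower bound technique of \cite{KPS10}, in the form used for
singular $p$-Laplace equations in \cite{GT16}. There the lower bound comes from the
decay of the unforced flow to a single point, which fails for \eqref{eq:PR}. We
work with the distance between two solutions, and reduce it by large excursions of
the noise, as is done for stochastic differential equations in \cite{FGS17}.

Like the results for \eqref{eq:osc} quoted above, ours require $\gamma>0$. We do
not obtain a rate of convergence. The Tresca criterion, which is not strictly
convex, is covered only under an additional condition, see Remark \ref{rem:tresca}.

For the deterministic equations we refer to \cite{DL76,AL87,BL}. Well-posedness
results for stochastic viscoplasticity and for stochastic rate-independent systems
can be found in \cite{PTW,SS}.

\subsection{Structure of the paper}
Solutions to \eqref{eq:PR} are constructed in Section \ref{sec:sol} as limits of
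viscoplastic solutions. Section \ref{sec:erg} contains the ergodic theorem and its
proof. Section \ref{sec:conv} deals with the limit $\ve\to0$ for large times and
for invariant measures. Notation is collected in Appendix \ref{sec:not}.

\section{Convergence of solutions: Viscoplastic to perfectly plastic}\label{sec:sol}

We first write \eqref{eq:PR} as a monotone evolution inclusion. Let
$L^2_*:=L^2(\cO)$ if $\Gamma_N\ne\emptyset$. If $\Gamma_N=\emptyset$, then
$\int_\cO p$ is conserved and constants may be added to $p$ freely, so in this case
$L^2_*$ denotes the functions of mean zero. Let $\cS$ be the space of stresses
$\sigma=s+pI$ with $s\in L^2(\cO;\M_D)$, $p\in L^2_*$ and
$\|\sigma\|_\cS^2:=\|s\|^2+\kappa^{-1}\|p\|^2$. We set
\[
H:=L^2(\cO;\R^d)\times\cS,\qquad H_K:=\{(v,\sigma)\in H:\ s\in K\text{ a.e.}\},
\]
and write elements of $H$ as $(v,\sigma)$ or $(v,s,p)$. By Korn's inequality, the
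symmetric gradient $E$ with domain
$V:=\{u\in H^1(\cO;\R^d):u=0\text{ on }\Gamma_D\}$ is a closed operator in $L^2$.
Its $L^2$-adjoint $E^*$ is $-\div$ with zero traction on $\Gamma_N$. Hence
\[
L(v,\sigma):=\big(-E^*\sigma,\ E_Dv+\kappa(\div v)I\big),\qquad
\dom L:=V\times(\cS\cap\dom E^*),
\]
is skew-adjoint on $H$. Let
$\Sigma_K:=\{\tau\in\cS\cap\dom E^*:\tau_D\in K\text{ a.e.}\}$. For
$\sigma\in\Sigma_K$ define
\begin{equation}\label{eq:A}
A(v,\sigma):=\big\{(\gamma v+E^*\sigma,\varsigma)\in H:\
(\varsigma,\sigma-\tau)_\cS+(v,E^*(\sigma-\tau))\ge0\ \ \forall\tau\in\Sigma_K\big\}.
\end{equation}
Then $0\in A0$. Adding the inequalities for two points gives
\begin{equation}\label{eq:mon}
(F-F',X-X')_H\ge\gamma\|v-v'\|^2\qquad\text{for }F\in AX,\ F'\in AX'.
\end{equation}
We allow an additional deterministic force $f\in C([0,\infty);L^2)$ and understand
\eqref{eq:PR} as the case $f=0$ of
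\begin{equation}\label{eq:incl}
dX_t+AX_t\,dt\ni(f_t\,dt+B\,dW_t,0),\qquad X_0=x\in H_K .
\end{equation}
For $B=0$ this is the variational inequality of Duvaut and Lions \cite{DL76}. With
$\beta_\ve(s):=\ve^{-1}(s-\Pi s)$ and $A_\ve X:=-LX+(\gamma v,\beta_\ve(s))$, the
viscoplastic system reads
\begin{equation}\label{eq:eps}
dX^\ve_t+A_\ve X^\ve_t\,dt=(f_t\,dt+B\,dW_t,0),\qquad X_0^\ve=x\in H,
\quad\ve\in(0,1].
\end{equation}
Since $\beta_\ve$ is Lipschitz and monotone, $A_\ve$ is maximal monotone and
\eqref{eq:eps} has a unique continuous mild solution. It is also a weak solution
\cite{DPZ}, so that the equations hold in the sense of distributions on $\cO$.
We apply It\^o's formula to $\|e^{-tL}X^\ve_t\|_H^2=\|X^\ve_t\|_H^2$ and use
$\beta_\ve(s):s\ge\ve^{-1}|s-\Pi s|^2$. For $r\le t$ this yields
\begin{equation}\label{eq:energy}
\begin{aligned}
&\E\|X^\ve_t\|_H^2+2\E\int_r^t\big(\gamma\|v\|^2+\ve^{-1}\|s-\Pi s\|^2\big)\\
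&\qquad\le\E\|X^\ve_r\|_H^2+(t-r)\|B\|_\HS^2+2\E\int_r^t(f,v).
\end{aligned}
\end{equation}
Let $X,X'$ solve \eqref{eq:eps} with data $(x,f,B)$ and $(x',f,B')$. The same
computation and the Burkholder--Davis--Gundy inequality give
\begin{equation}\label{eq:stab}
\E\sup_{t\le T}\|X_t-X_t'\|_H^2\le C\big(\|x-x'\|_H^2+T\|B-B'\|_\HS^2\big)
\end{equation}
with a universal constant $C$. If $B=B'$, then almost surely
\begin{equation}\label{eq:contr}
\|X_t-X'_t\|_H^2+2\gamma\int_r^t\|v-v'\|^2\le\|X_r-X_r'\|_H^2\qquad\forall r\le t.
\end{equation}

We use the following facts from \cite[Chapter III]{B73}. Let $A$ be maximal
monotone, $Y_0\in\overline{\dom A}$ and $F\in L^1(0,T;H)$. Then $\dot Y+AY\ni F$
has a unique weak solution, that is, a uniform limit of strong solutions with
converging data. It is Lipschitz and a strong solution if $Y_0\in\dom A$ and $F$ is
Lipschitz. If the resolvents of maximal monotone operators $A_\ve$ converge
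pointwise to those of $A$, then the weak solutions with the same admissible data
converge in $C([0,T];H)$ \cite[Th\'eor\`eme 3.16]{B73}.

\begin{prop}\label{prop:wp}
The operator $A$ is maximal monotone and $\overline{\dom A}=H_K$. For $x\in H_K$
and $T>0$, $X^\ve$ converges in probability in $C([0,T];H)$ to an $H_K$-valued
process $X$ as $\ve\to0$, and the limits satisfy \eqref{eq:stab} and
\eqref{eq:contr}. If $B$ has finite rank and range in $V$, then $X$ solves
\eqref{eq:incl} pathwise: with $\zeta:=(BW,0)$, the process $Y=X-\zeta$ is the weak
solution of $\dot Y+A(Y+\zeta)\ni(f,0)$, $Y_0=x$.
\end{prop}

The last property and \eqref{eq:stab} determine $X$ for every $B$. We call $X$ the
solution to \eqref{eq:incl}.

\begin{proof}
\textit{Step 1:} Let $a>0$, $F=(F_1,F_2)\in H$ and
$(v_\ve,\sigma_\ve):=(1+aA_\ve)^{-1}F$. Testing with $(v_\ve,\sigma_\ve)$ shows
that this family is bounded and that $\|s_\ve-\Pi s_\ve\|\to0$. Moreover
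$aE^*\sigma_\ve=F_1-(1+a\gamma)v_\ve$. Thus any weak limit point $(v,\sigma)$
satisfies $\sigma\in\Sigma_K$ and $aE^*\sigma=F_1-(1+a\gamma)v$. For
$\tau\in\Sigma_K$ we have $(\beta_\ve(s_\ve),s_\ve-\tau_D)\ge0$. Testing the stress
equation with $\sigma_\ve-\tau$ therefore gives
\[
\|\sigma_\ve\|_\cS^2+(1+a\gamma)\|v_\ve\|^2
\le(F_2,\sigma_\ve-\tau)_\cS+(\sigma_\ve,\tau)_\cS+(v_\ve,F_1-aE^*\tau).
\]
This inequality passes to the weak limit, where it states that
$F\in(1+aA)(v,\sigma)$. So $A$ is maximal monotone and the limit point is unique.
For $\tau=\sigma$ the right-hand side tends to
$\|\sigma\|_\cS^2+(1+a\gamma)\|v\|^2$, so the convergence is strong. All elements
of $H_K$ with components in $C_c^\infty(\cO)$ lie in $\dom A$. They are dense in
$H_K$, because $K$ is convex and contains $0$.

\textit{Step 2:} If $B$ has finite rank and range in $V$, then $\zeta$ is
continuous in $\dom L$. We have $A(Y+\zeta)=AY-L\zeta+\gamma\zeta$, and likewise
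for $A_\ve$. Hence $X^\ve-\zeta$ is the weak solution of
$\dot Y+A_\ve Y=(f,0)+L\zeta-\gamma\zeta$, and Step 1 gives pathwise convergence.
Such operators $B$ are dense in the Hilbert--Schmidt norm and \eqref{eq:stab} is
uniform in $\ve$. Thus $X^\ve$ is Cauchy in probability for every $B$. The
estimates pass to the limit along an almost surely convergent subsequence.
\end{proof}

We take $W$ two-sided on its canonical space, with shifts $\vartheta_t$ and with
$\cF_t$ generated by the increments before time $t$. For $f=0$ and $\ve\in[0,1]$,
let $\Phi^\ve_{r,t}x$ be the solution at time $t$ started from $x$ at time $r$.
Here $\ve=0$ refers to \eqref{eq:incl} on $H_K$, and this index is omitted. By
\eqref{eq:contr} and separability we may take $\Phi^\ve_{r,t}$ nonexpansive in $x$.
It is independent of $\cF_r$, and almost surely
$\Phi^\ve_{r,t}=\Phi^\ve_{0,t-r}\circ\vartheta_r$ and
$\Phi^\ve_{r,t}=\Phi^\ve_{u,t}\Phi^\ve_{r,u}$ for $r\le u\le t$. These properties
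are standard for $\ve>0$ and are inherited by the limit. We write
$X^{\ve,x}_t:=\Phi^\ve_{0,t}x$.

\section{Ergodicity for the stochastic Prandtl--Reuss equations}\label{sec:erg}

By Section \ref{sec:sol}, $P_tF(x):=\E F(X^x_t)$ is a Feller semigroup on $H_K$.
From now on $K$ is strictly convex, and the noise satisfies the following condition.

\medskip\noindent
\textbf{(N)} There is $b\in\Ran B\cap H^1_\loc(\cO;\R^d)$ with at least one of
these properties:
\begin{enumerate}
\item[(a)] $(b,\nabla\varphi)\ne0$ for some $\varphi\in H^1(\cO)$ vanishing on
$\Gamma_N$;
\item[(b)] $E_Db\ne0$ almost everywhere in $\cO$.
\end{enumerate}

\begin{thm}\label{thm:main}
The semigroup $P_t$ has a unique invariant probability measure $\mu$. It has a
finite second moment, and the following holds.
\begin{enumerate}
\item[(i)] The limit $Z_t:=\lim_{r\to-\infty}\Phi_{r,t}x$ exists in
$L^2(\Omega;H)$ and does not depend on $x\in H_K$. It is a stationary solution with
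law $\mu$. For all $R>0$,
\begin{equation}\label{eq:mix}
\lim_{t\to\infty}\ \sup_{x\in H_K,\,\|x\|_H\le R}\E\|X^x_t-Z_t\|_H^2=0 .
\end{equation}
\item[(ii)] For $x\in H_K$ and Lipschitz $F:H_K\to\R$, almost surely as
$t\to\infty$,
\[
\|X^x_t-Z_t\|_H\to0\qquad\text{and}\qquad
\frac1t\int_0^tF(X^x_r)\,dr\to\int F\,d\mu .
\]
\item[(iii)] For all $\eta>0$, the set of states with
$\|\dist(s,\partial K)\|^2<\eta$ has positive $\mu$-measure.
\end{enumerate}
\end{thm}

\begin{rem}
Property (a) holds if $\div b\not\equiv0$. It also holds if $b\in H^1$ is not
tangent to the relative interior of $\Gamma_D$. This includes a constant $b$, which
models ground acceleration. If $b$ is real-analytic and both (a) and (b) fail, then
$Eb=0$, so $b$ is a rigid displacement tangent to that interior.

Some condition on $B\ne0$ is needed. Let $\Gamma_D=\emptyset$ and let $\Ran B$
consist of rigid displacements. Let $v$ be the stationary solution of
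$dv=-\gamma v\,dt+B\,dW$. Then $(v,\sigma)$ is a stationary solution for each
$\sigma\in\Sigma_K$ with $E^*\sigma=0$. An example is
$\sigma_{11}=\partial_2^2\psi$, $\sigma_{22}=\partial_1^2\psi$,
$\sigma_{12}=\sigma_{21}=-\partial_1\partial_2\psi$, with the other entries zero
and $\psi\in C_c^\infty(\cO)$ small. Thus, for a free body with analytic loads,
(N) is necessary and sufficient for unique ergodicity. We make no claim about
tangent rigid loads when $\Gamma_D\neq\emptyset$.
\end{rem}

\subsection{Control of the pressure}

The damping acts on $v$ and the yield condition on $s$. The first lemma bounds the
remaining component.

\begin{lem}\label{lem:necas}
Let $J$ be an interval of length one, $X=(v,s,p)\in L^2(J;H)$ and
$\zeta\in L^2(J;L^2)$. Assume that, in the sense of distributions,
$\partial_tp=\kappa\div v$ and
\begin{equation}\label{eq:weak}
\frac d{dt}(v-\zeta,u)+\gamma(v,u)+(s,Eu)+(p,\div u)=0\qquad\forall u\in V.
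\end{equation}
Then $\int_J\|X\|_H^2\lesssim\int_J(\|v\|^2+\|s\|^2+\|\zeta\|^2)$.
\end{lem}

\begin{proof}
Let $\bar p$ be the mean of $p$ over the Lipschitz domain
$J\times\cO\subseteq\R^{d+1}$. Ne\v cas' inequality \cite[Section IV.1]{BF13} states
that
$\|p-\bar p\|_{L^2(J\times\cO)}\lesssim\|(\partial_tp,\nabla p)\|_{H^{-1}(J\times\cO)}$.
Since $\partial_tp=\kappa\div v$ and
$\nabla p=\partial_t(v-\zeta)+\gamma v-\div s$, this gives the required bound for
$p-\bar p$. If $\Gamma_N=\emptyset$, then $\bar p=0$. Otherwise there is $u\in V$
with $\int_\cO\div u=1$: take a smooth field supported near a point of $\Gamma_N$
and transversal to $\partial\cO$. Testing \eqref{eq:weak} for this $u$ with a
function in $C_c^\infty(J)$ of integral one bounds $\bar p$ by the $L^2$ norms of
$v$, $s$, $\zeta$ and $p-\bar p$.
\end{proof}

\begin{lem}\label{lem:apriori}
There are $C_0>0$ and $\theta\in(0,1)$, independent of $\ve$, such that
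\begin{equation}\label{eq:moment}
\E\|X^{\ve,x}_t\|_H^2\le C_0(\theta^t\|x\|_H^2+1)
\qquad\forall t\ge0,\ \ve\in[0,1].
\end{equation}
Moreover, any two solutions $X,X'$ to \eqref{eq:eps} with the same $f$ and $B$
satisfy
\begin{equation}\label{eq:obs}
\|X_{T+1}-X'_{T+1}\|_H^2\le\theta\|X_0-X_0'\|_H^2+C_0\int_T^{T+1}\|s-s'\|^2
\qquad\forall T\ge0.
\end{equation}
\end{lem}

\begin{proof}
Let $\ve>0$, $y(t):=\E\|X^{\ve,x}_t\|_H^2$ and $J=(T,T+1)$. We apply Lemma
\ref{lem:necas} with $\zeta_t=B(W_t-W_T)$ and use
$\|s\|^2\lesssim1+\ve^{-1}\|s-\Pi s\|^2$. Together with \eqref{eq:energy} this gives
\[
y(T+1)\le\int_Jy+\|B\|_\HS^2\le C\big(y(T)-y(T+1)\big)+C' .
\]
Hence $y(T+1)\le\frac C{1+C}\,y(T)+C'$. Also $y\le y(T)+\|B\|_\HS^2$ on $J$, so
\eqref{eq:moment} follows by iteration. Fatou's lemma gives the case $\ve=0$.

Now let $y(t):=\|X_t-X'_t\|_H^2$. By \eqref{eq:contr} and Lemma \ref{lem:necas},
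applied to $X-X'$ with $\zeta=0$,
\[
y(T+1)\le\int_Jy\le C\big(y(T)-y(T+1)\big)+C\int_J\|s-s'\|^2 .
\]
Since $y(T)\le y(0)$, this implies \eqref{eq:obs}.
\end{proof}

\subsection{The acoustic system}

Let $\sD$ be the closure of $\div:V\subseteq L^2\to L^2_*$ and let
$\Lambda:=\kappa\sD^*\sD$. We have $\dom\sD^*\subseteq H^1(\cO)$ and
$\sD^*=-\nabla$, so $\sD\sD^*$ has compact resolvent. By polar decomposition,
$L^2(\cO;\R^d)$ is the orthogonal sum of the spaces $\ker(\Lambda-m_j)$, where
$0=m_0<m_1<\dots\to\infty$. Fix $b$ as in (N) and let $b=\sum_{j\ge0}b_j$ be its
decomposition. For $j\ge1$ the elements of $\ker(\Lambda-m_j)$ are gradients, so
$\curl b_0=\curl b\in L^2_\loc$.

Let $\cU$ be the space of all $u\in\dom\sD$ whose component in $\ker\sD$ is a
multiple of $b_0$, with the graph norm of $\sD$. This norm controls $u$, $\div u$
and $\curl u$ in $L^2_\loc$. By the interior div-curl estimate,
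\begin{equation}\label{eq:U}
\cU\hookrightarrow H^1_\loc(\cO;\R^d)\quad\text{continuously.}
\end{equation}

\begin{lem}\label{lem:mode}
There is $k\ge0$ such that $E_Db_k\ne0$ almost everywhere.
\end{lem}

\begin{proof}
If $\varphi\in H^1$ vanishes on $\Gamma_N$, then $(u,\nabla\varphi)=-(\sD u,\varphi)$
for $u\in V$, and hence for $u\in\dom\sD$. So if $b=b_0$, then (a) fails, (b) holds
and we take $k=0$.

Otherwise choose $k\ge1$ with $b_k\ne0$. Then $b_k=\nabla\phi$ for
$\phi:=-\kappa m_k^{-1}\div b_k$, and $\Delta\phi=-\kappa^{-1}m_k\phi$. Thus
$E_Db_k=(\nabla^2\phi)_D$ is real-analytic in $\cO$, and it suffices to show that
it does not vanish identically. If it did, then $\nabla^2\phi=-c\phi I$ with $c>0$.
For $i\ne j$ we would get
$-c\,\partial_i\phi=\partial_i\partial_j^2\phi=\partial_j(\partial_i\partial_j\phi)=0$.
Since $d\ge2$, this contradicts $b_k\ne0$.
\end{proof}

The operator $\sG(U,Q):=(-\sD^*Q-\gamma U,\kappa\sD U)$, with domain
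$\dom\sD\times\dom\sD^*$, generates a contraction semigroup for the norm
$(\|U\|^2+\kappa^{-1}\|Q\|^2)^{1/2}$. For $g\in C_c^\infty(0,\infty)$ let
$(U,Q)_t:=\int_0^tg(t-r)e^{r\sG}(b,0)\,dr$. This is the unique solution of
\begin{equation}\label{eq:ac}
\dot U+\gamma U+\sD^*Q=gb,\qquad \dot Q=\kappa\sD U,\qquad (U,Q)_0=0 .
\end{equation}
It is smooth in time with values in $\dom\sG$. Projecting onto $\ker\sD$ shows that
$U$ takes values in $\cU$. We fix $k$ as in Lemma \ref{lem:mode}. The first
component of $e^{t\sG}(b_k,0)$ is $\alpha(t)b_k$, where
$\ddot\alpha+\gamma\dot\alpha+m_k\alpha=0$, $\alpha(0)=1$ and
$\dot\alpha(0)=-\gamma$. The zeros of $\alpha$ are isolated.

\begin{lem}\label{lem:isolate}
For every $\delta>0$ there are $T>0$ and $g\in C_c^\infty(0,T)$ such that
\[
\sup_{t\in[0,1]}\|U_{T+t}-\alpha(t)b_k\|_\cU\le\delta .
\]
\end{lem}

\begin{proof}
Let $\mathcal J\psi:=\int_0^\infty\psi(r)e^{r\sG}(b,0)\,dr$, and let $\mathcal M$ be
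the closure of $\mathcal J(C_c^\infty(0,\infty))$ in the graph norm of $\sG$. If
$\psi\in C_c^\infty(0,T)$ and $g(r)=\psi(T-r)$, then
$(U,Q)_{T+t}=e^{t\sG}\mathcal J\psi$. It thus suffices to prove
$(b_k,0)\in\mathcal M$, and for this we may complexify.

Since $\sG\mathcal J\psi=-\mathcal J\dot\psi$, the map $\mathcal J$ sends
$W^{1,1}_0(0,\infty)$ into $\mathcal M$. The choice $\psi(r)=e^{-zr}-e^{-r}$ gives
$\mathcal R(z)-\mathcal R(1)\in\mathcal M$ for $\operatorname{Re}z>0$, where
\[
\mathcal R(z):=(z-\sG)^{-1}(b,0)=\big(za(z),\kappa\sD a(z)\big),\qquad
a(z):=\sum_{j\ge0}\frac{b_j}{z^2+\gamma z+m_j}.
\]
The function $a$ is meromorphic on $\mathbb C$ with values in $\dom\Lambda$. So
$\mathcal R$ is meromorphic with values in $\dom\sG$. By the identity theorem,
$\mathcal R(z)-\mathcal R(1)\in\mathcal M$ away from the poles, and hence all
residues of $\mathcal R$ lie in $\mathcal M$. The polynomials $z^2+\gamma z+m_j$
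have pairwise disjoint sets of roots. The residues at the roots of the $k$-th one
therefore add up to $(b_k,0)$.
\end{proof}

\subsection{Large loads}

In the next two statements, $g\in C_c^\infty(0,\infty)$ and $T>0$ are arbitrary and
fixed, and $(U,Q)$ solves \eqref{eq:ac}. We first treat the deterministic equation,
for which also the time derivatives converge strongly.

\begin{lem}\label{lem:acoustic}
Let $Y=Y^\lambda$ solve $\dot Y+AY\ni(\lambda gb,0)$, $Y_0=0$. Then
\[
\lambda^{-1}Y\to(U,0,Q)\quad\text{in }H^1(0,T;H)\quad\text{as }\lambda\to\infty .
\]
\end{lem}

\begin{proof}
$Y=(\bar v,\bar s,\bar p)$ is a Lipschitz strong solution, and it remains one when
extended by zero to $t<0$. We apply \eqref{eq:mon} to $Y_t$ and $Y_{t-h}$,
integrate, divide by $h^2$ and let $h\to0$. For $y:=\lambda^{-1}\dot Y$, with
velocity component $y^1$, we obtain
\begin{equation}\label{eq:deriv}
\frac12\|y_t\|_H^2+\gamma\int_0^t\|y^1\|^2\le\int_0^t\dot g\,(b,y^1)
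\qquad\text{for a.e. }t.
\end{equation}
Hence $\lambda^{-1}Y$ is bounded in $H^1(0,T;H)$. For $\varphi\in\dom\sD^*$ we have
$E^*(\varphi I)=\sD^*\varphi$, so we may take $\tau=\bar s+(\bar p\pm\varphi)I$ in
\eqref{eq:A}. Thus, for such $\varphi$ and $u\in V$,
\begin{equation}\label{eq:Yweak}
(\partial_t\bar v+\gamma\bar v-\lambda gb,u)+(\bar s,Eu)+(\bar p,\sD u)=0,\qquad
(\partial_t\bar p,\varphi)=\kappa(\bar v,\sD^*\varphi).
\end{equation}
As $\bar s\in K$, we have $\lambda^{-1}\bar s\to0$. By \eqref{eq:Yweak}, the other
two components of any weak limit point of $\lambda^{-1}Y$ form a strong solution of
\eqref{eq:ac}. Therefore $y\rightharpoonup(\dot U,0,\dot Q)$ in $L^2(0,T;H)$.

This limit satisfies \eqref{eq:deriv} with equality. Integrate \eqref{eq:deriv}
over $t\in(0,T)$. The left-hand side becomes the square of an equivalent Hilbert
norm on $L^2(0,T;H)$, and the right-hand side is weakly continuous. So $y$
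converges strongly.
\end{proof}

For $e\in\M_D$ and $\varsigma\in K$ we set
\[
\Psi(e,\varsigma):=\max_{\tau\in K}e:(\tau-\varsigma)\ge0 .
\]
This function is Lipschitz in $e$ with constant $\diam K$, and it vanishes exactly
when $e\in N_K(\varsigma)$.

\begin{prop}\label{prop:align}
Let $R>0$ and $0\le\chi\in C_c^\infty(\cO)$. Let $X^\ve=(v,s,p)$ solve
\eqref{eq:eps} with $f=\lambda gb$. Then
\[
\lim_{\lambda\to\infty}\ \limsup_{\ve\to0}\ \sup_{\|x\|_H\le R}\
\E\int_0^T\!\!\int_\cO\Big(\chi\,\Psi(E_DU,\Pi s)+|s-\Pi s|^2\Big)=0 .
\]
\end{prop}

\begin{proof}
Fix an open set $\cO'$ with $\operatorname{supp}\chi\subseteq\cO'\Subset\cO$, and
let $\|\cdot\|_*$ be the norm of $L^2(\Omega\times(0,T)\times\cO')$. The symbols
$O(1)$ and $o(\lambda)$ refer to $\lambda\to\infty$. They are uniform in
$\|x\|_H\le R$ and in $\ve\le\ve(\lambda)$, for a sufficiently small
$\ve(\lambda)>0$.

\textit{Step 1:} A corrected acoustic wave.

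Let $Y=(\bar v,\bar s,\bar p)$ be as in Lemma \ref{lem:acoustic}. Extend $\bar s$
by zero to $\R^d$ and let $q:=-\Delta^{-1}\div\div\bar s$, defined by its Fourier
multiplier on $\R^d$. This operator is bounded on $L^2(\R^d)$. Using $\bar s\in K$
and Lemma \ref{lem:acoustic} we get
\begin{equation}\label{eq:q}
\div(\div\bar s+\nabla q)=0,\qquad q_0=0,\qquad\|q\|_*=O(1),\qquad
\|\partial_tq\|_*=o(\lambda).
\end{equation}
On $\cO$ define
\[
h_t:=\int_0^te^{-\gamma(t-r)}(\bar p-q-\lambda Q)_r\,dr,\qquad
\tilde U:=\lambda U+\nabla h .
\]
Then $\|h\|_{L^2((0,T)\times\cO)}=o(\lambda)$. By \eqref{eq:ac}, in the sense of
distributions,
\begin{equation}\label{eq:Ut}
(\partial_t+\gamma)\tilde U=\nabla(\bar p-q)+\lambda gb .
\end{equation}
Comparing with \eqref{eq:Yweak} gives
$(\partial_t+\gamma)(\bar v-\tilde U)=\div\bar s+\nabla q$, which is divergence
free. Since $\bar v_0=\tilde U_0=0$, it follows that
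\begin{equation}\label{eq:divU}
\kappa\div\tilde U=\kappa\div\bar v=\partial_t\bar p .
\end{equation}
Thus $\kappa\Delta h=\partial_t\bar p-\lambda\dot Q$, which is $o(\lambda)$ in
$L^2((0,T)\times\cO)$ by Lemma \ref{lem:acoustic}. Interior elliptic regularity yields
\begin{equation}\label{eq:h}
\|\nabla h\|_*+\|\nabla^2h\|_*=o(\lambda).
\end{equation}

\textit{Step 2:} A local energy estimate.

Fix a smooth function $S:[0,T]\times\overline\cO\to K$ and set
\[
w:=v-\tilde U,\qquad\varrho:=s-S,\qquad\pi:=p-\bar p+q .
\]
Let $Y^\ve$ solve \eqref{eq:eps} with $x=0$, $B=0$ and $f=\lambda gb$. By
\eqref{eq:stab}, $\E\sup_{t\le T}\|X^\ve_t-Y^\ve_t\|_H^2$ is bounded independently
of $\lambda$. By Proposition \ref{prop:wp}, $Y^\ve\to Y$ in $C([0,T];H)$ for each
$\lambda$. Hence $\|X^\ve-Y\|_*=O(1)$. We write
$w=(v-\bar v)+(\bar v-\lambda U)-\nabla h$ and use Lemma \ref{lem:acoustic},
\eqref{eq:q} and \eqref{eq:h} to conclude that
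\begin{equation}\label{eq:sizes}
\|\varrho\|_*+\|\pi\|_*=O(1),\qquad\|w\|_*=o(\lambda).
\end{equation}
By \eqref{eq:Ut} and \eqref{eq:divU}, in the sense of distributions on $\cO$,
\begin{align*}
dw&=\big(\div(\varrho+\pi I)-\gamma w+\div S\big)\,dt+B\,dW,\\
\partial_t\varrho&=E_Dw+\lambda E_DU+(\nabla^2h)_D-\partial_tS-\beta_\ve(s),\\
\partial_t\pi&=\kappa\div w+\partial_tq .
\end{align*}
The initial value is $x-(0,S_0,0)$. We mollify these equations in space and apply
It\^o's formula to $\frac12\int_\cO\chi(|w|^2+|\varrho|^2+\kappa^{-1}\pi^2)$. For
the mollified fields, the terms containing their spatial derivatives add up to
\[
\int_\cO\chi\div\big((\varrho+\pi I)w\big)=-\int_\cO\nabla\chi\cdot(\varrho+\pi I)w .
\]
We take expectations and drop the energy at time $T$ and the damping term, which
have a favourable sign. All remaining factors are square integrable on
$\Omega\times(0,T)\times\cO'$, by \eqref{eq:U} and Step 1, so the mollification can
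be removed. Since $S\in K$, we have $\varrho:\beta_\ve(s)\ge0$. We arrive at
\begin{align*}
\lambda\,\E\int_0^T\!\!\int_\cO\chi\,E_DU:(S-s)
&\le O(1)+\E\int_0^T\!\!\int_\cO\big(\chi\,w\cdot\div S-\nabla\chi\cdot(\varrho+\pi I)w\big)\\
&\quad+\E\int_0^T\!\!\int_\cO\chi\big(\varrho:(\nabla^2h-\partial_tS)+\kappa^{-1}\pi\,\partial_tq\big),
\end{align*}
where $O(1)$ accounts for the initial energy and the It\^o correction. By
\eqref{eq:q}, \eqref{eq:h} and \eqref{eq:sizes}, each product on the right has one
factor which is $O(1)$ and one which is $o(\lambda)$ in $\|\cdot\|_*$. Dividing by
$\lambda$, we obtain
\begin{equation}\label{eq:S}
\limsup_{\lambda\to\infty}\ \limsup_{\ve\to0}\ \sup_{\|x\|_H\le R}\
\E\int_0^T\!\!\int_\cO\chi\,E_DU:(S-s)\le0 .
\end{equation}

\textit{Step 3:} By \eqref{eq:energy} and Young's inequality,
$\E\int_0^T\|s-\Pi s\|^2\le C(\lambda,R)\,\ve$. So $s$ may be replaced by $\Pi s$ in
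\eqref{eq:S}. Finally,
\[
\Psi(E_DU,\Pi s)=\Psi(E_DU,S)+E_DU:(S-\Pi s),
\]
and $\int_0^T\!\int_\cO\chi\Psi(E_DU,S)$ can be made arbitrarily small by the choice
of $S$. Indeed, take a measurable $K$-valued field at which $\Psi(E_DU,\cdot)$
vanishes, extend it by zero and mollify it.
\end{proof}

On $(0,1)\times\cO$ let $e:=\alpha E_Db_k$, which is nonzero almost everywhere. By
strict convexity, $\Psi(e,\cdot)$ has almost everywhere a unique zero
$n\in\partial K$. The field $n$ is deterministic, and the next lemma steers every
solution from a bounded set close to it.

\begin{lem}\label{lem:steer}
For $R,\eta>0$ there are $T,\lambda,\ve_0>0$ and $g\in C_c^\infty(0,T)$ such that
the solution to \eqref{eq:eps} with $f=\lambda gb$ satisfies
\[
\E\int_0^1\|s_{T+t}-n_t\|^2\,dt\le\eta
\qquad\text{for all }\|x\|_H\le R,\ \ve\in(0,\ve_0].
\]
\end{lem}

\begin{proof}
There are $0\le\chi\in C_c^\infty(\cO)$ and $\delta>0$ such that, for every
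measurable $N:\Omega\times(0,1)\times\cO\to K$,
\begin{equation}\label{eq:expose}
\E\int_0^1\!\!\int_\cO\chi\Psi(e,N)\le2\delta\quad\Longrightarrow\quad
\E\int_0^1\|N-n\|^2\le\frac\eta4 .
\end{equation}
If not, take counterexamples $N_j$ for $\chi_j\uparrow1$ and $\delta_j\to0$. Along a
subsequence, $\Psi(e,N_j)\to0$ almost everywhere. Then $N_j\to n$ almost
everywhere, because $K$ is compact and the zero is unique. Bounded convergence
gives a contradiction.

By Lemma \ref{lem:isolate} and \eqref{eq:U} we can choose $T$ and $g$ with
\[
\diam K\int_0^1\!\!\int_\cO\chi\,|E_DU_{T+t}-e_t|\le\delta .
\]
We apply Proposition \ref{prop:align} on $[0,T+1]$ and choose first $\lambda$ and
then $\ve_0$ so that the expectation there is at most $\min(\delta,\eta/4)$. Then
$N_t:=\Pi s_{T+t}$ satisfies the hypothesis of \eqref{eq:expose}. The claim follows
from $|s-n|^2\le2|s-\Pi s|^2+2|\Pi s-n|^2$.
\end{proof}

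\begin{rem}\label{rem:tresca}
Strict convexity is used only for the uniqueness of $n$. For the Tresca set in
$d=3$, the zero of $\Psi(e,\cdot)$ is unique whenever $\det e\ne0$. By analyticity,
Theorems \ref{thm:main} and \ref{thm:conv} thus hold for this set if
$\det E_Db_k$ is nonzero at one point of $\cO$ for some $k\ge1$.
\end{rem}

\subsection{Synchronization}

Write $b=B\hat b$. Adding the force $f=\lambda gb$ amounts to shifting $W$ by
$\lambda\hat b\int_0^\cdot g$. By the Cameron--Martin theorem, the shifted law has a
density with second moment $\exp(\lambda^2\|g\|_{L^2}^2\|\hat b\|^2)$. Consider an
event defined in terms of finitely many solutions to \eqref{eq:eps}. The
Cauchy--Schwarz inequality shows that
\begin{equation}\label{eq:CM}
\begin{gathered}
\text{if its probability is at least $\tfrac12$ for $f=\lambda gb$, then for $f=0$}\\
\text{it is at least }c_f:=\tfrac14\exp\big(-\lambda^2\|g\|_{L^2}^2\|\hat b\|^2\big).
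\end{gathered}
\end{equation}

\begin{prop}\label{prop:sync}
For $R,\eta>0$ there are $t_0,\ve_0>0$ such that
\[
\E\|X^{\ve,x}_t-X^{\ve,y}_t\|_H^2\le2\eta
\qquad\text{for all }t\ge t_0,\ \ve\in[0,\ve_0],\ \|x\|_H,\|y\|_H\le R.
\]
\end{prop}

\begin{proof}
By Proposition \ref{prop:wp} and Fatou's lemma it suffices to treat $\ve>0$.

\textit{Step 1:} Let $R'>0$. Take $T,\lambda,g,\ve_0$ from Lemma \ref{lem:steer}
for the radius $R'$ and the accuracy $\eta':=(1-\theta)\eta/(16C_0)$. Let
$\ve\le\ve_0$, $\|x\|_H,\|y\|_H\le R'$ and $\|x-y\|_H^2\ge\eta$. The solutions
$X,X'$ started from $x,y$ with force $f=\lambda gb$ satisfy
$\E\int_T^{T+1}\|s-s'\|^2\le4\eta'$. With probability at least $1/2$ this integral
is at most $8\eta'$, and then \eqref{eq:obs} gives
\[
\|X_{T+1}-X'_{T+1}\|_H^2\le\|x-y\|_H^2-\tfrac12(1-\theta)\eta .
\]
By \eqref{eq:CM}, the same event has probability at least $c_f$ when $f=0$. On its
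complement we use \eqref{eq:contr}. With $c:=c_f(1-\theta)\eta/2$ we get
\begin{equation}\label{eq:drop}
\E\|X^{\ve,x}_{T+1}-X^{\ve,y}_{T+1}\|_H^2\le\|x-y\|_H^2-c .
\end{equation}

\textit{Step 2:} Now let $\|x\|_H,\|y\|_H\le R$, $r_j:=j(T+1)$ and
$\Delta_j:=\|X^{\ve,x}_{r_j}-X^{\ve,y}_{r_j}\|_H^2$. This sequence is nonincreasing
and bounded by $4R^2$. Let $\Omega_j$ be the event that $\Delta_j\ge\eta$ and both
solutions have norm at most $R'$ at time $r_j$. By \eqref{eq:drop} and the Markov
property, $\E\Delta_{j+1}\le\E\Delta_j-c\,\P(\Omega_j)$. Hence
$\sum_j\P(\Omega_j)\le4R^2/c$. For $j<N$, monotonicity and \eqref{eq:moment} give
\[
\P(\Delta_N\ge\eta)\le\P(\Omega_j)+2C_0(R^2+1)/R'^2 .
\]
Averaging over $j<N$ yields
\[
\E\Delta_N\le\eta+4R^2\Big(\frac{4R^2}{cN}+\frac{2C_0(R^2+1)}{R'^2}\Big).
\]
We choose first $R'$, which determines $T$, $c$ and $\ve_0$, and then $N$, so that
the right-hand side is at most $2\eta$. By \eqref{eq:contr} the claim holds with
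$t_0=r_N$.
\end{proof}

We need a version for random initial data. For each $\eta>0$ there are
$t_0,\ve_0>0$ such that, for every $\cF_r$-measurable state $\xi$ with
$\E\|\xi\|_H^2\le M$,
\begin{equation}\label{eq:forget}
\E\|\Phi^\ve_{r,t}\xi-\Phi^\ve_{r,t}0\|_H\le\eta
\qquad\text{if }t-r\ge t_0,\ \ve\in[0,\ve_0].
\end{equation}
Here $t_0$ and $\ve_0$ depend only on $\eta$ and $M$. Indeed, the event
$\{\|\xi\|_H>R\}$ contributes at most $M/R$ by nonexpansiveness. On its complement
we condition on $\cF_r$ and apply Proposition \ref{prop:sync}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textit{Step 1:} Existence.

For $r'<r<t$ we have $\Phi_{r',t}0=\Phi_{r,t}\xi$, where $\xi=\Phi_{r',r}0$
satisfies $\E\|\xi\|_H^2\le C_0$. By \eqref{eq:forget}, $\Phi_{r,t}0$ is Cauchy in
$L^1(\Omega;H)$ as $r\to-\infty$. Its limit $Z_t$ is $\cF_t$-measurable and
$H_K$-valued, and $\E\|Z_t\|_H^2\le C_0$. The flow properties give
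$Z_t=Z_0\circ\vartheta_t$ and $Z_t=\Phi_{r,t}Z_r$. So $Z$ is a stationary solution,
and the law $\mu$ of $Z_0$ is invariant.

\textit{Step 2:} Convergence and uniqueness.

For $\|x\|_H\le R\le R'$ we have
\[
\E\|X^x_t-Z_t\|_H^2\le\sup_{y\in H_K,\,\|y\|_H\le R'}\E\|X^x_t-X^y_t\|_H^2
+4\,\E\big[\|Z_0\|_H^2\,1_{\{\|Z_0\|_H>R'\}}\big].
\]
Letting $t\to\infty$ and then $R'\to\infty$, we obtain \eqref{eq:mix} from
Proposition \ref{prop:sync}. By shift invariance this also gives the pullback
convergence in (i). In particular $P_tF(x)\to\int F\,d\mu$ for all $x$ and all
bounded Lipschitz $F$. Integrating against any invariant probability measure shows
that it equals $\mu$.

Since $\|X^x_t-Z_t\|_H$ is nonincreasing, it tends to zero almost surely. The shift
is ergodic, so Birkhoff's theorem applied to $F(Z_0)$ completes the proof of (ii).

\textit{Step 3:} Choose $R$ with $\P(\|Z_0\|_H\le R)>0$, and apply Lemma
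\ref{lem:steer} with accuracy $\eta/4$. By Markov's inequality and \eqref{eq:CM},
the event
\[
\int_0^1\|s_{T+t}-n_t\|^2\,dt\le\frac\eta2
\]
has probability at least $c_f$ for $X^{\ve,x}$, if $\|x\|_H\le R$ and
$0<\ve\le\ve_0$. It is closed in $C([0,T+1];H)$, so the same bound holds for
$\ve=0$. Thus it has positive probability for $Z$. If (iii) failed, then
stationarity and $n\in\partial K$ would force the integral to be at least $\eta$
almost surely, a contradiction.
\end{proof}

\section{Convergence of invariant measures: Viscoplastic to perfectly plastic}
\label{sec:conv}

Proposition \ref{prop:wp} is restricted to bounded time intervals, and
\eqref{eq:moment} does not imply tightness in $H$. Both points are settled by the
uniformity of \eqref{eq:forget} in $\ve$. We keep the assumptions of Section
\ref{sec:erg} and take $f=0$.

\begin{thm}\label{thm:conv}
For each $\ve\in(0,1]$, equation \eqref{eq:eps} has an invariant probability
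measure on $H$. Any choice $\mu^\ve$ of such measures satisfies
$\mathcal W_1(\mu^\ve,\mu)\to0$ as $\ve\to0$. Moreover,
\[
\lim_{\ve\to0}\ \sup_{t\ge0}\ \E\|X^{\ve,x}_t-X^x_t\|_H=0\qquad\forall x\in H_K .
\]
\end{thm}

\begin{proof}
\textit{Step 1:} We use an asymptotic centre, as in \cite{E72}. The maps
$\mathcal T_t\xi:=(\Phi^\ve_{0,t}\xi)\circ\vartheta_{-t}$ form a nonexpansive
semigroup on the Hilbert space $L^2(\Omega,\cF_0;H)$. The orbit of $0$ is bounded
by \eqref{eq:moment}. The function
\[
\xi\mapsto\limsup_{t\to\infty}\E\|\mathcal T_t0-\xi\|_H^2
\]
is continuous and strongly convex, so it has a unique minimizer. It does not
increase under $\mathcal T_r$. Hence the minimizer is fixed by all $\mathcal T_r$,
and its law is invariant.

If $\mu^\ve$ is any invariant probability measure, then \eqref{eq:moment} gives
\[
\int\big(\|x\|_H^2\wedge N\big)\,d\mu^\ve
\le\int\big(C_0(\theta^t\|x\|_H^2+1)\wedge N\big)\,d\mu^\ve .
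\]
Letting $t\to\infty$ and then $N\to\infty$ shows that
$\int\|x\|_H^2\,d\mu^\ve\le C_0$.

\textit{Step 2:} Fix $x\in H_K$ and $\eta>0$. Take $t_0,\ve_0$ from
\eqref{eq:forget} with $M=C_0(\|x\|_H^2+1)$, and let $\ve\le\ve_0$. For $y\in H_K$
set
\[
a_\ve(y):=\sup_{t\le t_0}\E\|X^{\ve,y}_t-X^y_t\|_H .
\]
By Proposition \ref{prop:wp} and \eqref{eq:moment}, $a_\ve(y)\to0$ as $\ve\to0$.
We apply \eqref{eq:forget} on $[0,t_0]$ to initial states with laws $\mu^\ve$ and
$\mu$. Invariance gives
\[
\mathcal W_1(\mu^\ve,\mu)\le2\eta+a_\ve(0).
\]
For $t\ge t_0$ we apply \eqref{eq:forget} on $[t-t_0,t]$ to the states
$X^{\ve,x}_{t-t_0}$ and $X^x_{t-t_0}$. This gives
\[
\E\|X^{\ve,x}_t-X^x_t\|_H\le2\eta+a_\ve(0).
\]
For $t\le t_0$ the left-hand side is at most $a_\ve(x)$. Both claims follow by
letting $\ve\to0$ and then $\eta\to0$.
\end{proof}

\appendix

\section{Notation}\label{sec:not}

The space of trace-free symmetric $d\times d$ matrices is $\M_D$, and
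$\sigma:\tau$ is the Frobenius product. We set
\[
\tau_D:=\tau-\tfrac1d(\operatorname{tr}\tau)I,\quad
Eu:=\tfrac12(\nabla u+\nabla u^{\mathsf T}),\quad E_Du:=(Eu)_D,\quad
\curl u:=\nabla u-\nabla u^{\mathsf T}.
\]
For $s\in K$ the normal cone is
$N_K(s):=\{e\in\M_D:\ e:(\tau-s)\le0\ \forall\tau\in K\}$, and it is empty for
$s\notin K$. The set $K$ is strictly convex if its boundary $\partial K$ in $\M_D$
contains no segment.

For functions on $\cO$, the symbols $\|\cdot\|$ and $(\cdot,\cdot)$ without
subscript denote the $L^2$ norm and scalar product. The Hilbert--Schmidt norm is
$\|\cdot\|_\HS$. Time is usually written as a subscript and a dot is a time
derivative. Integrals without a differential are taken with respect to Lebesgue
measure. The sign $\lesssim$ stands for an inequality up to a constant that depends
only on the domain, the boundary partition and the material parameters. For
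probability measures on $H$, $\mathcal W_1(\mu,\nu)$ is the infimum of
$\E\|\xi-\xi'\|_H$ over all pairs $(\xi,\xi')$ with laws $\mu$ and $\nu$.

\end{document}
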